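# Cold nuclear matter effects on quarkonium: calculating the absorption in the extrinsic scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cold Nuclear Matter baselines for quarkonium commonly multiply a shadowing factor by a survival probability with a free cross section $\sigma_{\rm abs}\ge0$. We calculate this second factor for the colour-singlet process $gg\to J/\psi\,g$ in the coherent regime of the LHC. We derive the amplitude to all orders in nuclear multiple scattering. In the Gaussian leading-logarithmic approximation, we then obtain the nuclear-enhanced twist-four correction in closed form at finite $N_c$. We prove that it is positive for $P_T\ge M$ at every recoil rapidity. At this order the effective $\sigma_{\rm abs}$ is therefore negative, and shadowing alone gives a lower bound on the yield instead of an upper one. The correction survives at large $P_T$.

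*Keywords:* Quarkonium, Shadowing, Cold Nuclear Matter effects, Multiple scattering

## 1. Introduction

Quarkonium suppression is a classic signature of the Quark-Gluon Plasma [1]. It can be interpreted only after the Cold Nuclear Matter (CNM) effects, which are already present in proton-nucleus collisions, have been removed.

Ferreiro, Fleuret, Lansberg, Matagne and Rakotozafindrabe [2] estimated these effects for $p$Pb and PbPb collisions at the LHC. They evaluated the gluon shadowing with the *extrinsic* ($2\to2$) kinematics of the Colour-Singlet Model (CSM) [3]. The nuclear absorption was not calculated: $\sigma_{\rm abs}$ was varied from 0 to 2.8 mb, so that pure shadowing formed the upper edge of their prediction. Later collinear studies refined the nuclear gluon distributions [4,5], but did not derive $\sigma_{\rm abs}$.

At high energy the missing ingredient is coherent multiple scattering. It has been resummed for the production of a heavy pair *without* a recoil gluon [6,7]. In the singlet channel, that process needs two gluons from the nucleus and is known to enhance the yield [6,8].

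The work closest to ours is that of Kopeliovich, Schmidt and Siddikov [9]. For the $P_T$-integrated CSM yield, they attenuate the channel with a recoil gluon by exponential factors, taking the octet pair to be point-like, and add the radiationless double scattering separately. All-order amplitudes are known for quarkonium plus gluon in deep inelastic scattering [10] and for gluon-initiated trijets [11]. To our knowledge, neither the all-order amplitude nor the complete double-scattering term has been given for the hadronic CSM process.

In this work, we obtain both. The leading term reproduces the CSM cross section with shadowing, and the next one determines $\sigma_{\rm abs}$. For $P_T\ge M$ we prove that it has the opposite sign to the one assumed in [2].

## 2. Our approach

We work at leading order in $\alpha_s$ and in the heavy-quark velocity, with $M=2m$. Everything below also applies to the $\Upsilon$. A collinear gluon of momentum fraction $x_1$ crosses the nucleus coherently, which requires $x_2\lesssim1/(2m_NR_A)\sim10^{-2}$. The nucleus then acts through Wilson lines [12], $V$ in the fundamental and $U$ in the adjoint representation.

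The $J/\psi$ has transverse momentum $\mathbf P=2\mathbf p$ and takes the fraction $z=m_Te^{y}/(x_1\sqrt{s_{NN}})$ of the gluon's light-cone momentum. We set $m=1$ and define

$$\xi=1-z,\quad \eta=1+\xi,\quad \zeta=z/2,\quad \bar\zeta=1-\zeta,\quad \tau=P_T^2/M^2,\quad w=\tau/\xi,$$

$$D_s=\xi+w,\qquad D_t=1+\tau,\qquad D_u=1+w,\qquad \rho=D_s/D_u .\tag{1}$$

Note that $D_s+D_t=\eta D_u$. The partonic invariants are given by $\hat s-M^2=4D_s/z$, $M^2-\hat t=4D_t/z$ and $M^2-\hat u=4D_u$. The relation $\hat s=x_1x_2s_{NN}$ is the extrinsic constraint of [2].

**The amplitude.** Four Fock states can cross the nucleus: $g$, $gg$, $Q\bar Q$ and $Q\bar Qg$. The first cannot give $J/\psi+g$, by Furry's theorem. The second gives only octet pairs. We need the last two.

Before the scattering, let the quark have transverse momentum $\mathbf p+\boldsymbol\kappa$ and the antiquark $\mathbf q=\mathbf p-\boldsymbol\kappa$. Put $\mathbf n=\boldsymbol\kappa+\mathbf p/\xi$ and $\mathcal D=1+|\kappa|^2+|p|^2/\xi$. The squared masses of the $Q\bar Q$, $Q\bar Qg$ and $gg$ states obey

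$$E_2=\frac{1+|q|^2}{\zeta\bar\zeta},\qquad E_3=\frac{2\mathcal D}{\zeta}=E_2+\frac{\xi(1+|n|^2)}{\zeta\bar\zeta},\qquad E_g=\frac{4|p|^2}{z\xi}.$$

We use two-component light-front perturbation theory [12,13], with quark Hamiltonian $(\boldsymbol\sigma\cdot\boldsymbol\Pi+\sigma^3)(1/p^+)(\boldsymbol\sigma\cdot\boldsymbol\Pi+\sigma^3)$, where $\boldsymbol\Pi$ is the covariant transverse momentum. Let $i$ and $j$ be the incoming and outgoing gluon polarisations. The vertices for $g\to Q\bar Q$, $Q\to Qg$ and $g\to gg$ are

$$\Gamma^i=\frac{\sigma^i(\boldsymbol\sigma\cdot\mathbf q-\sigma^3)-zq^i}{\zeta\bar\zeta},\qquad 
\Lambda^j=\frac{\xi(\boldsymbol\sigma\cdot\mathbf n+\sigma^3)\sigma^j+zn^j}{\zeta\bar\zeta},$$

$$W^{ijl}=4\left(\delta^{il}p^j/\xi+\delta^{ij}p^l/z-\delta^{jl}p^i\right).$$

For equal quark momentum fractions, the spin-triplet part of the pair-creation vertex is $2\sigma^3\sigma^l/\zeta$. Take the colour ordering in which the outgoing gluon is adjacent to the quark. Emission before and after the nucleus gives, respectively,

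$$F=\frac1{E_3}\left[\frac{\Lambda^j\Gamma^i}{E_2}-\frac{\sigma^j\sigma^i}{\bar\zeta}+\frac{2W^{ijl}\sigma^3\sigma^l}{z\zeta E_g}+\frac{2\eta\,\delta^{ij}}{z^2}\right],\qquad 
G=-\frac{\Lambda^j\Gamma^i}{E_2(E_3-E_2)} .\tag{2}$$

The second and fourth terms of $F$ are the instantaneous quark and gluon exchanges.

We now write transverse vectors as complex numbers, $p=p^1+ip^2$. We contract $i$ with $(1,\mathrm i)/\sqrt2$; the other incoming helicity follows by parity. For conserved and flipped gluon helicity, $\Lambda\Gamma/E_2$ equals $2/[\zeta\bar\zeta(1+|q|^2)]$ times

$$\begin{pmatrix}\bar\zeta^2\bar nq&\bar\zeta\bar n\\-\xi\bar\zeta q&-\xi-\zeta^2\bar nq\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}\zeta\bar\zeta nq&\zeta(n-\xi q)\\0&-\zeta\bar\zeta nq\end{pmatrix}.$$

The off-diagonal entries give a transverse $J/\psi$, and the trace divided by $\sqrt2$ a longitudinal one. Four channels survive. We label by $h=1,2,0$ the upper entry, lower entry and trace for conserved helicity, and by $h=3$ the upper entry for flipped helicity. Equation (2) becomes

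$$F_h=\frac1{\mathcal D}\left[\frac{\nu_h}{1+|q|^2}+c_h\right],\qquad 
G_h=-\frac{\eta\,\nu_h}{\xi(1+|q|^2)(1+|n|^2)},\tag{3}$$

| $h$ | 1 | 2 | 3 | 0 |
|---|---|---|---|---|
| $\nu_h$ | $\bar n$ | $-\xi q$ | $z(n-\xi q)/\eta$ | $\sqrt2\,\bar pq$ |
| $c_h$ | $1/(zp)$ | $-\xi^2/(z\bar p)$ | $z/\bar p$ | $\sqrt2\,\xi/z$ |

In $G_0$ we have omitted a term that depends on $n$ only. It is shown below not to contribute.

Let the outgoing gluon be at $\mathbf b$, the quark at $\mathbf b+\mathbf r_1$ and the antiquark at $\mathbf b+\mathbf r_2$. The parent quark is then at $\mathbf b+\mathbf r_0$, with $\mathbf r_0=\zeta\mathbf r_1/\bar\zeta$. For gluon colours $a\to c$, the singlet projections are

$$\mathcal C_3=U^{ce}(\mathbf b)\,{\rm Tr}\big[V(\mathbf b+\mathbf r_1)t^et^aV^\dagger(\mathbf b+\mathbf r_2)\big],\qquad 
\mathcal C_2={\rm Tr}\big[t^cV(\mathbf b+\mathbf r_0)t^aV^\dagger(\mathbf b+\mathbf r_2)\big].$$

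The opposite colour ordering follows by charge conjugation. It exchanges quark and antiquark, conjugates the traces and, for a $C$-odd pair, changes the sign. The sum of the two orderings is $2\mathrm i$ times

$$\mathcal M_h^{ca}(\mathbf b)=\int d^2r_1d^2r_2\,e^{-\mathrm i\mathbf p\cdot(\mathbf r_1+\mathbf r_2)}\left[\tilde F_h\,{\rm Im}\,\mathcal C_3+\tilde G_h\,{\rm Im}\,\mathcal C_2\right].\tag{4}$$

Here $\tilde F$ and $\tilde G$ are the Fourier transforms with respect to $\mathbf p+\boldsymbol\kappa$ and $\mathbf p-\boldsymbol\kappa$. The term omitted from $G_0$ is supported at $\mathbf r_0=\mathbf r_2$, where $\mathcal C_2$ is real.

The phase space is $(z/\xi)\,dz\,d^2P/16\pi^3$, and the bound-state projection gives $|R(0)|^2/(8\pi MN_c)$. Integrating over the transverse momentum of the recoil gluon, we get

$$\frac{d\sigma_{gA}}{dz\,d^2P}=\frac{\alpha_s^2\,z\,|R(0)|^2}{2\pi^2\xi MN_c(N_c^2-1)}\int d^2b\sum_{h,a,c}\big\langle|\mathcal M_h^{ca}(\mathbf b)|^2\big\rangle .\tag{5}$$

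Equations (3)–(5) hold to all orders in the nuclear field and for any target average.

**The target average.** We take the field to be Gaussian and uncorrelated in depth [14], with a field strength that is uniform across the partons. This retains the leading logarithm which builds the collinear gluon density. The only scale is [15]

$$Q_s^2=\frac{4\pi^2\alpha_sN_c}{N_c^2-1}\,T_A(\mathbf b)\,x_2g^A(x_2),\tag{6}$$

where $T_A$ is the nuclear thickness and $g^A=R^A_g\,g$ is the shadowed gluon density per nucleon. The expansion in $Q_s^2$ is the small-$x$ form of the nuclear-enhanced twist expansion (see [16] for direct photons).

Setting $\mathbf b=0$, we have $V(\mathbf r)={\rm P}\exp\big(\mathrm i\int_0^\ell r^jt^e\,dB^{je}\big)$. The $B^{je}$ are independent standard Brownian motions and $\ell=Q_s^2/2N_c$.

Define $\mathcal J^{je}=\mathrm i(r_1^jT_1^e+r_2^jT_2^e)$, where $T_{1,2}$ are the colour charges of the pair, and $\mathcal H=\frac12\sum(\mathcal J^{je})^2$. For $\mathcal C_2$, replace $\mathbf r_1$ by $\mathbf r_0$. The colour evolution of the pair has the expansion

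$$e^{\ell\mathcal H}+\int dB^{je}(s)\,e^{(\ell-s)\mathcal H}\mathcal J^{je}e^{s\mathcal H}+\int_{s>s'}dB^{ie}(s)\,dB^{jf}(s')\,\mathcal J^{ie}\mathcal J^{jf}+\dots$$

These Itô integrals are mutually orthogonal, so we can treat them in turn.

The first term gives real traces and drops out.

The second gives $\frac14d^{ace}$ times $(\mathbf r_1-\mathbf r_2)^j$ in ${\rm Im}\,\mathcal C_3$, and times $(\mathbf r_0-\mathbf r_2)^j$ in ${\rm Im}\,\mathcal C_2$. The squared norm of this colour tensor is $(N_c^2-1)(N_c^2-4)/16N_c$. The transition is octet to singlet in $\mathcal C_3$ and octet to octet in $\mathcal C_2$. The exponentials are evaluated with

$$\mathcal H_{\bf 1}=-\frac{N_c}4\Big(1-\frac1{N_c^2}\Big)(\mathbf r_1-\mathbf r_2)^2,\qquad 
\mathcal H_{\bf 8}=-\frac{N_c}4\Big[\mathbf r_1^2+\mathbf r_2^2-\frac{(\mathbf r_1-\mathbf r_2)^2}{N_c^2}\Big].$$

The third gives

$$\begin{aligned}{\rm Im}\,\mathcal C_3:&\quad (\mathbf r_1-\mathbf r_2)^i\,(-r_1^j\,\mathcal T_1+r_2^j\,\mathcal T_2),\\
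{\rm Im}\,\mathcal C_2:&\quad (r_0^ir_0^j-r_2^ir_2^j)\,\mathcal T_2+(r_0^ir_2^j-r_0^jr_2^i)\,\mathcal T_3,\end{aligned}$$

where $\mathcal T_{1,2,3}$ are the imaginary parts of ${\rm Tr}(t^et^ft^ct^a)$, ${\rm Tr}(t^ft^et^ct^a)$ and ${\rm Tr}(t^ct^et^at^f)$.

By the Fierz identity, the scalar product of two such traces is $(N_c^2-1)/16N_c^2$ times $N_c^4-3N_c^2+3$, $N_c^2+3$ or $3-N_c^2$, for equal, reversed or other cyclic orders. The $\mathcal T_k$ are therefore orthogonal, each with squared norm $(N_c^2-1)(N_c^2-4)/32$.

In Eq. (4), coordinates become derivatives. On $F$, $\mathbf r_1-\mathbf r_2\to\mathrm i\partial_\kappa$ and $\mathbf r_1+\mathbf r_2\to\mathrm i\partial_p$. On $G$, regarded as a function of $(n,q)$, $\mathbf r_2-\mathbf r_0\to\mathrm i\partial_q$ and $\mathbf r_2+\mathbf r_0\to\mathrm i\partial_\Sigma$, with $\partial_\Sigma=\partial_q+(z/\xi)\partial_n$. Collecting terms,

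$$\sum\langle|\mathcal M|^2\rangle=\frac{(N_c^2-1)(N_c^2-4)}{32N_c^2}\,Q_s^2\,|\mathcal A|^2\Big[1+\frac{Q_s^2}8\Delta+O(Q_s^4)\Big],\qquad 
\Delta=\frac{\sum_k|a_k|^2+{\rm Re}\,\mathcal A^*\!\cdot\mathcal B}{|\mathcal A|^2}.\tag{7}$$

Sums over $h$ are implied. With $\gamma=1-2/N_c^2$, and everything evaluated at $\kappa=0$,

$$\begin{aligned}
\mathcal A^i&=\partial_\kappa^iF-\partial_q^iG, &
2a_2^{ij}&=\partial_\kappa^i(\partial_\kappa-\partial_p)^jF+(\partial_q^i\partial_\Sigma^j+\partial_q^j\partial_\Sigma^i)G,\\
2a_1^{ij}&=\partial_\kappa^i(\partial_\kappa+\partial_p)^jF, &
2a_3^{ij}&=(\partial_q^i\partial_\Sigma^j-\partial_q^j\partial_\Sigma^i)G,
\end{aligned}$$

$$\mathcal B^i=\partial_\kappa^i\big[(\gamma+\tfrac12)\partial_\kappa^2+\tfrac12\partial_p^2\big]F-\partial_q^i\big[\gamma\,\partial_q^2+\partial_\Sigma^2\big]G .\tag{8}$$

The $a_k$ describe colour exchange with two nucleons. The term with $\mathcal B$ is the interference of single and triple exchange.

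## 3. Results

### Evaluation of the derivatives

We use the components $\partial^\pm=(\partial^1\mp\mathrm i\partial^2)/2$, so that each contracted pair of indices brings a factor 2. We take $p=\sqrt\tau$ real after differentiating.

Let $\varphi=\nu_h/(1+|q|^2)$, written in terms of $n$ and $q$ using $p=\xi(n+q)/\eta$. It is at most linear in $n$. Upper indices on $\varphi$ denote $n$-derivatives, lower ones denote $q$-derivatives, and $\circ$ is a sum over $\pm$. Put

$$f_\alpha=\frac{\varphi^\alpha-\varphi_\alpha}{D_u},\qquad k_\alpha=\varphi^+_{\alpha-}+\varphi^-_{\alpha+},\qquad 
g_{\alpha\beta}=\frac\eta{D_s}\Big[\varphi_{\alpha\beta}+\frac z\xi\varphi^\beta_\alpha-\frac{zp\,\varphi_\alpha}{\xi D_s}\Big].$$

With $\partial_\kappa=\partial_n-\partial_q$ and $\partial_p=\partial_n/\xi+\partial_q$, Eq. (8) gives

$$\mathcal A_\alpha=f_\alpha+\frac{\eta\varphi_\alpha}{D_s},\qquad 
2a_1^{\alpha\beta}=-\frac{\eta\varphi^\beta_\alpha+pf_\alpha}{\xi D_u}-\delta_{\alpha,-\beta}\frac F{D_u},\qquad 
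2a_3^{\alpha\beta}=g_{\beta\alpha}-g_{\alpha\beta},$$

$$2a_2^{\alpha\beta}=\frac{2\varphi_{\alpha\beta}-2\varphi^\alpha_\beta+(z\varphi^\beta_\alpha+pf_\alpha)/\xi-\delta_{\alpha,-\beta}F}{D_u}-g_{\alpha\beta}-g_{\beta\alpha}.$$

It also gives $\mathcal B_\alpha=4(\gamma\mathcal B^{(1)}_\alpha+\mathcal B^{(2)}_\alpha)$, with

$$\mathcal B^{(1)}_\alpha=\frac{D_t\varphi_{\alpha+-}}{D_sD_u}+\frac{\varphi^\alpha_{+-}+k_\alpha-2f_\alpha}{D_u},$$

$$\begin{aligned}\mathcal B^{(2)}_\alpha={}&\frac{D_t\varphi_{\alpha+-}}{D_sD_u}+\frac{\varphi^\alpha_{+-}}{D_u}+\frac z\xi\Big(\frac\eta{D_s}-\frac1{2D_u}\Big)k_\alpha+\Big(\frac{D_u-2}{2\xi D_u^2}-\frac1{D_u}\Big)f_\alpha\\
&-\frac{p}{2\xi D_u^2}\Big(\varphi^\alpha_\circ-\frac{\varphi^\circ_\alpha}\xi-\varphi_{\alpha\circ}\Big)-\frac{z\eta p}{\xi D_s^2}\Big(\frac z\xi\varphi^\circ_\alpha+\varphi_{\alpha\circ}\Big)+\frac{z^2\eta(D_s-2\xi)}{\xi D_s^3}\varphi_\alpha .\end{aligned}$$

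We now insert the four $\nu_h$. It is convenient to define

$$\theta=4\xi+\frac{2z\eta}\rho-\rho,\qquad H=D_t-\frac{z^2(w-1)}\rho,$$

$$\Pi=-6+\frac{\tau-1}\xi\Big(\frac{2z\eta}\rho-\rho\Big)+\rho D_t-\frac{\rho D_t(w-1)}{2\xi D_u}+\frac{z^2\eta D_t(w-\xi)}{\xi\rho D_s}.$$

The odd orders are

$$\mathcal A_\alpha=\frac{\mathcal N_\alpha}{D_sD_tD_u},\qquad 
\mathcal B^{(1)}_\alpha=\frac{\mathcal A_\alpha}{D_t^2}(2\rho D_t-6+2\mu_1),\qquad 
\mathcal B^{(2)}_\alpha=\frac{\mathcal A_\alpha}{D_t^2}(\Pi+\mu_2),$$

with the entries of Table 1. The remaining component, $(h,\alpha)=(3,+)$, has $\mathcal N=0$ and does not contribute to $\mathcal A^*\!\cdot\mathcal B$.

*Table 1. Single and triple exchange.*

| $h,\alpha$ | $\mathcal N_\alpha$ | $\mu_1$ | $\mu_2$ |
|---|---|---|---|
| $1,+$ | $-w$ | $z\eta$ | $\eta H$ |
| $1,-$ | $\xi$ | $(D_s+\xi D_t-\eta D_sD_t)/\xi$ | $(\theta D_t-z\eta D_sD_u)/\xi-\eta H$ |
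| $2,+$ | $-\xi$ | $2D_t$ | $\theta D_t/\xi$ |
| $2,-$ | $\xi\tau$ | $0$ | $0$ |
| $3,-$ | $-z^2w$ | $1$ | $H/z$ |
| $0,+$ | $\sqrt2\,p$ | $D_t+z$ | $H+\theta D_t/2\xi$ |
| $0,-$ | $\sqrt2\,\xi p$ | $D_u-D_sD_t$ | $\theta D_t/2\xi-\xi H-zD_sD_u$ |

For the second order, write $(X,Y,Z)=2D_t^2D_sD_u\,(a_1,a_2,a_3)$. The diagonal components are

$$X_{\alpha\alpha}=(p/\xi)\,\rho\,\mathcal N_\alpha,\qquad Y_{\alpha\alpha}=(p/\xi)\,\theta\,\mathcal N_\alpha .$$

The others are listed in Table 2, where

$$\chi_h=D_sD_t^2F_h\big|_{\kappa=0}=\frac{D_sD_t}{zp}\,\big(1,\,-\xi^2,\,z^2,\,\sqrt2\,\xi p\big)\quad\text{for }h=1,2,3,0,\tag{9}$$

and $L=zw(1+2\xi-\tau)/\rho$.

*Table 2. Double exchange. Each entry is to be multiplied by the factor at the head of its column.*

| | $h=1$: $p/\xi$ | $h=2$: $p$ | $h=3$: $zp/\xi$ | $h=0$: $\sqrt2$ |
|---|---|---|---|---|
| $X_{+-}+\chi$ | $\rho(D_t+\xi)$ | $-\rho$ | $-D_s$ | $-\rho$ |
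| $X_{-+}+\chi$ | $-\rho(D_t+w)$ | $\rho\tau$ | $\rho D_t$ | $-\tau w\rho$ |
| $Y_{+-}+\chi$ | $(2+z)D_t-w\theta$ | $z\eta D_t/\rho-\theta$ | $D_t(1+\xi z/\rho)$ | $3\tau-1-w\rho+L$ |
| $Y_{-+}+\chi$ | $\eta D_t+\xi\theta$ | $z\eta D_t/\rho-\theta-\rho D_t$ | $D_t(1+\xi z/\rho)-\eta D_s-z\rho$ | $2(\tau-\xi)-zD_u+\tau w\rho+L$ |
| $Z_{+-}$ | $z\eta D_u$ | $-z\eta D_t/\rho$ | $-z(D_s+\xi D_t)/\rho$ | $\xi z(w^2-1)/\rho$ |

### Leading twist and checks

Table 1 gives $|\mathcal A|^2=2S/(D_sD_tD_u)^2$, with

$$S=\sum\mathcal N^2=Kw^2+2\xi(1+\xi^2)w+2\xi^2,\qquad K=1+\xi^4+z^4 .$$

For $N_c=3$, the first term of Eq. (7) gives, per nucleon,

$$\frac{d\sigma}{dz\,d^2P}=x_2g^A\,\frac{5\alpha_s^3|R(0)|^2\,z\,S}{576\,M\xi\,(D_sD_tD_u)^2}.$$

Since $d\hat t\,dx_2/x_2=dz\,d^2P/(\pi z\xi)$, this is equivalent to

$$\frac{d\hat\sigma}{d\hat t}=\frac{5\pi\alpha_s^3M|R(0)|^2}{9\hat s^2}\,
\frac{\hat s^2(\hat s-M^2)^2+\hat t^2(\hat t-M^2)^2+\hat u^2(\hat u-M^2)^2}{(\hat s-M^2)^2(\hat t-M^2)^2(\hat u-M^2)^2}.$$

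This is the CSM cross section [3], including its normalisation. The leading term is thus the calculation of [2] with $\sigma_{\rm abs}=0$.

The coefficients $c_h$ do not enter at leading twist, and Eq. (9) checks them separately. At $\kappa=0$, the residue of $F_h$ at $\mathcal D=0$ is the on-shell tree amplitude for $gg\to Q\bar Q[{}^3S_1^{(8)}]$, which is known to vanish [17]. This pole indeed cancels in all four channels.

### The twist-four correction and its sign

Restoring the mass, we obtain

$$\boxed{\;\Delta=\frac{\Omega}{2m^2D_t^2S},\qquad 
\Omega=\frac{\tau}{\xi^2}(\rho^2+\theta^2)S+\sum_h\big(X_{+-}^2+X_{-+}^2+Y_{+-}^2+Y_{-+}^2+2Z_{+-}^2\big)+8(\gamma I_1+I_2).\;}\tag{10}$$

The sums over Table 1 are

$$I_1=(2\rho D_t-6)S+2J_1,\qquad 
I_2=\Pi S+HJ_2+\theta D_t(D_s+\xi D_t)-z\xi D_sD_u(\eta+2\xi\tau),$$

$$\begin{aligned}J_1&=\xi^2(3-\xi)+\xi(1+\xi^2)(4-3\xi)w+(1-\xi^3-2\xi^5+z^4)w^2-2\xi^4w^3,\\
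J_2&=(\eta+z^3)w^2+2\xi(1-\xi^3)w-\xi^2\eta .\end{aligned}$$

Our main statement concerns the sign of this expression.

*For every $P_T\ge M$, every $0<z<1$ and every $N_c\ge3$,*

$$\frac{Q_s^2}{8}\,\Delta\;>\;\frac{Q_s^2}{4z^2M^2}\,\frac{P_T^4}{m_T^4}\;>\;0 .\tag{11}$$

*Proof.* We must show that $\Omega>\tau^2S/z^2$ for $\tau\ge1$. In this range $w\ge1$, $D_t\ge2$ and

$$\frac45\le\frac{1+\xi^2}{1+\xi}\le\rho\le1,\qquad \theta\ge1+4\xi-2\xi^2\ge1+2\xi .$$

Since $1\le K\le2$, a comparison of the coefficients of $w$ gives $S\le2D_s^2$ and $J_2\le2S$.

(i) *The sum $I_1$.* We have $\rho D_t=\xi D_u+z^2w/D_u\ge\xi D_u$. Hence $I_1+2S$ is at least twice

$$J_1+(\xi D_u-2)S=-\xi^2z-\xi^2z^2w+\xi z(1+3\xi+\xi^3+z^3)w^2+(\tau-1)(K-2\xi^3)w^2 .$$

For $w\ge1$ the third term exceeds the magnitude of the first two, and $K\ge2\xi^3$. Thus $I_1\ge-2S$.

(ii) *The sum $I_2$.* Write $I_2/S=-6+u_1+u_2+u_3$, where

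$$\begin{aligned}
u_1&=\frac z{\xi\rho}\Big[2\eta(\tau-1)+z\eta D_t\frac{\tau-\xi^2}{\tau+\xi^2}-z(\tau-\xi)\frac{J_2}S\Big],\\
u_2&=\rho\Big[D_t-\frac{\tau-1}\xi-\frac{D_t(\tau-\xi)}{2\xi(\tau+\xi)}\Big],\\
u_3&=\big[D_tJ_2+\theta D_t(D_s+\xi D_t)-z\xi D_sD_u(\eta+2\xi\tau)\big]/S .
\end{aligned}$$

In $u_1$, use $\eta(\tau-\xi^2)/(\tau+\xi^2)\ge z$ and $J_2\le2S$. The bracket is then at least $\eta^2(\tau-1)$, so $u_1\ge z(\tau-1)/\xi$.

In $u_2$, use $D_t(\tau-\xi)/(\tau+\xi)\le D_t-2\xi$ and $\frac45\le\rho\le1$. This gives $u_2\ge\frac{12}5-\frac1\xi-\frac{3(\tau-1)}{2\xi}$.

In $u_3$, use $\eta+2\xi\tau\le\eta D_t$, $\theta\ge1+2\xi$ and the identity

$$\begin{aligned}J_2&+(1+2\xi)(D_s+\xi D_t)-z\xi\eta D_sD_u-S\\&=\xi z(z^2+\xi^2)w^2+(1+\xi+\xi^3-\xi^4)w+2\xi-\xi^3+\xi^4 .\end{aligned}$$

The right side is non-negative, so $u_3\ge D_t$. Adding the three bounds,

$$I_2/S\ge-\frac85-\frac1\xi-\frac{\tau-1}{2\xi}.$$

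(iii) *The squares.* We keep four contributions. The diagonal term obeys

$$\frac{\tau\theta^2}{\xi^2}\ge\tau\Big(\frac1\xi+4-2\xi\Big)^2\ge\frac1{\xi^2}+\frac8\xi+12-16\xi+\frac{8(\tau-1)}\xi .$$

For $h=1$, Table 2 gives $|X_{-+}|=D_s(D_u^2+\xi zw^2)/(zpD_u)\ge D_sD_u/(zp)$. With $S\le2D_s^2$,

$$\frac{X_{-+}^2}S\ge\frac{D_u^2}{2z^2\tau}\ge\frac12\Big(\frac1\xi+\frac2z\Big)^2\ge\frac{(1+\sqrt2)^4}2>16.9 .$$

For $h=0$, it gives

$$|X_{+-}|\ge\frac{\sqrt2\,\xi D_sD_t}{z},\qquad |X_{-+}|=\frac{\sqrt2\,\xi D_s(1+\eta w+w^2)}{zD_u}\ge\frac{\sqrt2\,\tau D_s}{z}.$$

These two entries contribute at least $(4\xi^2+\tau^2)/z^2$ to $\Omega/S$.

Combining (i)–(iii), with $0<\gamma<1$,

$$\frac\Omega S>\Big(12+16.9-16-\frac{64}5\Big)+\Big(\frac1{\xi^2}+\frac{4\xi^2}{z^2}-16\xi\Big)+\frac{4(\tau-1)}\xi+\frac{\tau^2}{z^2}.$$

The first bracket is positive. The second is non-negative, because $\xi^{-2}+4\xi^2/z^2\ge4/z\ge16\xi$. This proves Eq. (11). ∎

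Some lower limit on $P_T$ is necessary. For $\xi\to0$ at fixed $\beta=1+P_T^2/(\xi M)^2$, Eq. (10) gives

$$\Omega\to\frac{4(-3\beta^3+17\beta^2-24\beta+12)}{\beta^2(\beta-1)},$$

which is negative for $\beta\ge4$. We do not claim that $P_T=M$ is the optimal limit.

### Large transverse momentum

For $\tau\to\infty$ at fixed $z$, only the $h=0$ column of Table 2 contributes to $\Omega$ at order $w^4$. There

$$(X_{+-},X_{-+},Y_{+-},Y_{-+},Z_{+-})\to-\frac{\sqrt2\,\xi w^2}z\,\big(\xi,\;1,\;1-z\xi,\;\xi^2,\;-z^2\big).$$

Using $2(1-z\xi)^2=K$, the factor that multiplies the shadowed cross section tends to

$$1+\frac{Q_s^2}{4z^2M^2}\left[3+\frac{2(\xi^2+z^4)}{1+\xi^4+z^4}\right].\tag{12}$$

The correction is suppressed by $M^2$ and not by $P_T^2$. The reason is that $\mathcal A$ vanishes for massless quarks, whereas the $a_k$ do not. In this limit the leading-twist $J/\psi$ is transverse and the excess is longitudinal, in the light-front helicity basis.

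Higher orders in $Q_s^2/M^2$ do not modify Eq. (12). Indeed, $F$ and $G$ are homogeneous of degree $-2$ in $(p,\kappa,m)$ and smooth at $m=0$ for $\kappa=0$, $p\ne0$. The term of order $Q_s^{2n}$ in $\langle|\mathcal M|^2\rangle$ is therefore $O(Q_s^{2n}/P_T^{2n+4})$. The leading one is of order $Q_s^2m^2/P_T^8$, so every term with $n\ge3$ vanishes in the ratio.

### Nuclear modification factors

Let $\langle\cdots\rangle$ now denote the average over the parton momentum fractions with the CSM weight of [2], and over the collision geometry. To first order in the thickness,

$$R_{pA}(y,P_T)=\Big\langle R_g^A(x_2)\Big[1+\frac{Q_s^2}8\,\Delta(z,P_T)\Big]\Big\rangle .\tag{13}$$

The Glauber survival factor is $1-\sigma_{\rm abs}T_A/2$ at the same order. Comparing the two, for $N_c=3$ and $P_T\ge M$,

$$\sigma_{\rm abs}^{\rm eff}=-\frac{3\pi^2}8\,\alpha_s\,x_2g^A\,\Delta\;<\;-\frac{3\pi^2\alpha_s\,x_2g^A}{4z^2M^2}\,\frac{P_T^4}{m_T^4}.\tag{14}$$

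If factorisation holds at the first subleading power [18] and both nuclei act coherently, their corrections add:

$$R_{AB}=\Big\langle R_g^A(x_1)R_g^B(x_2)\Big[1+\frac{Q_{s,B}^2}8\Delta(z,P_T)+\frac{Q_{s,A}^2}8\Delta(z',P_T)\Big]\Big\rangle,\tag{15}$$

with $z'=m_Te^{-y}/(x_2\sqrt{s_{NN}})$.

Equation (11) holds point by point. Hence, for $P_T\ge M$, Eqs. (13) and (15) exceed their shadowing-only values for any gluon distributions and any centrality.

As an example, at $z=1/2$ and $P_T=M$, Eq. (10) gives $\Delta\simeq17/m^2$, that is, a correction of about $8\,Q_s^2/M^2$. For $Q_s^2=1\ {\rm GeV}^2$ this is about 10% for the $\Upsilon$. For the $J/\psi$ it is of order one, and a quantitative prediction there requires the unexpanded Eq. (5).

These results have three limitations.

- The averages must be restricted to the coherent region of $x_2$. This also cuts off a logarithm $\int d\xi/\xi$, which belongs to the small-$x$ evolution of the radiationless channel.
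- The expansion requires $P_T\gg Q_s$. We make no statement about the $P_T$-integrated yield, which also needs the virtual corrections to that channel.
- We have treated the leading-order singlet process used in [2]. Colour-octet production, coherent energy loss [19] and the higher-order topologies that dominate at large $P_T$ [20] are not included. Equation (11) is therefore not a prediction that the measured $R_{p\rm Pb}$ exceeds unity.

## 4. Conclusions

We have obtained the amplitude for extrinsic colour-singlet quarkonium production to all orders in coherent nuclear scattering. Its expansion reproduces the shadowed CSM cross section and then gives, in closed form, the term that had been parametrised by $\sigma_{\rm abs}$.

For $P_T\ge M$ this term is an enhancement at every recoil rapidity, and it persists at large $P_T$. Within this mechanism and at this order, the curve with $\sigma_{\rm abs}=0$ is a lower bound on the CNM baseline at the LHC. Any suppression below that curve must have another origin.
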